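\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\un{\mathbf{1}}
\def\eps{\varepsilon}
\def\Be{\mathrm{Be}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title{Lyapunov exponents of Beta matrices and sticky flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small All the Lyapunov exponents of the Brownian sticky flow
on the unit circle are computed, for every value of the stickiness. So are
those of the products of Beta matrices on a discrete torus of any size. The
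sum of the first $k$ exponents is expressed by a $k\times k$ Wronskian of
contour integrals. The Beta matrices act on polygons of $\R^k$ by random
subdivision. An invariant distribution is found for this action, and its
normalizing constant is evaluated by means of a linear differential system.
The exponents of the sticky flow are deduced from estimates on coalescing
walks which are uniform in the mesh. The case $k=2$ gives the exact rate at
which a realization of the flow forgets its initial condition.}
\end{quote}
\vskip10pt
\noindent{\bf Keywords~:} products of random matrices, Lyapunov exponents,
stochastic flow of kernels, Beta laws, total positivity, hypergeometric
functions.
\medskip

\noindent{\bf 2020 MSC classifications~:} 37H15, 60B20, 60K37, 33C20

\section{Introduction}
In \cite{LR}, Le Jan and Raimond introduced the Brownian sticky flows, a
family of flows of kernels on the circle $S^1=\R/\Z$ indexed by a real $a>0$.
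In \cite{LL}, Le Jan and Lemaire obtained them as limits of products of Beta
matrices. In both works the flow is studied through its moments, which are
averages over the medium. The way in which one realization of the flow forgets
its initial condition, and more generally contracts volumes, is described by
its Lyapunov exponents $0=\lambda_1\geq\lambda_2\geq\cdots$. In this article,
all these exponents are computed, for the Beta matrices and for the sticky
flows.

The answer has the same form in the two cases. Let $\cH$ be a contour which
comes from $-\infty$ along $\im s=-1$, passes to the right of $0$ and returns
along $\im s=1$. For functions $F$ and $g$ of polynomial growth on $\cH$ and
for $\re w>0$, set
\begin{gather}
f(w)=\frac1{2\pi i}\int_{\cH}F(s)e^{ws}ds,\qquad
\cW_k[F](w)=\det\Big(f^{(r-1)}\big(w+i\pi(2l-k-1)\big)\Big)_{1\leq r,l\leq k},
\label{defW}\\
\langle g\rangle_{k,F}(w)=\frac{1}{\cW_k[F](w)}\,
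\frac{d}{d\delta}\Big|_{\delta=0}\cW_k[(1+\delta g)F](w).\label{defmean}
\end{gather}
Let $\psi=\Gamma'/\Gamma$. For the matrices of size $N$ built from
Beta$(\alpha,\beta)$ variables, take
\begin{equation}\label{Fbeta}
F(s)=\Big(\frac{\Gamma(s)}{\Gamma(s+\alpha+\beta)}\Big)^{N},\qquad
g(s)=\psi(s+\alpha)-\psi(s+\alpha+\beta).
\end{equation}
For the sticky flow, take
\begin{equation}\label{Fsticky}
F(s)=e^{-a\psi(s)},\qquad g(s)=-\frac{a^2}{2}\psi''(s).
\end{equation}
We shall prove that $\langle g\rangle_{k,F}$ continues to a holomorphic
function $L_k$ on the strip $\cS=\{|\im w|<\pi\}$, and that
$\lambda_1+\cdots+\lambda_k$ is equal to
\begin{equation}\label{answer}
L_k(0)\ \mbox{ if $k$ is odd},\qquad
\lim_{y\uparrow\pi}\re L_k(iy)\ \mbox{ if $k$ is even}.
\end{equation}

The classical examples of explicit Lyapunov spectra, such as isotropic
Brownian flows \cite{LJ} and Gaussian matrices \cite{Newman,Forrester}, rest on
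an invariance under rotations which is absent here. Sticky flows belong to the
class studied in \cite{HW,SSS}. On the line, the Beta walk and its sticky limit
are known to be exactly solvable \cite{BC,BR}. The invariant distribution used
below is, for $k=1$, a periodic form of the one in \cite{BRS}; see \cite{CGS}
for periodic polymers and \cite{BLD} for several non-intersecting polymers on
the line. For non-intersecting polymers in white noise, the analogue of
$\lambda_1+\cdots+\lambda_k$ has been studied in the physics literature
\cite{Kardar,EK,DLD}. Products of Beta matrices also describe the random
subdivision of polygons, for which Volkov and Nguyen \cite{Volkov,NV} obtained
exact exponents in the case of triangles. We know of no published formula for
the spectrum of Beta matrices of general size, nor for any exponent of a sticky
flow other than $\lambda_1$.

Section 2 contains the evaluation of an integral over positive polygons. The
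invariant distributions and the exponents of the Beta matrices are obtained in
section 3 (theorem \ref{thbeta}). Section 4 is devoted to the sticky flow
(theorem \ref{thsticky}).

\section{Positive polygons and Beta integrals}
Throughout the article, $\sigma=(-1)^{k-1}$ and $\Be$ denotes Euler's Beta
function. In this section, $1\leq k\leq N$, $0<q<1$ and $z=\sigma q$.

\subsection{Positive polygons}
\begin{defin}
An {\em $N$-gon} is a sequence $V=(v_x)_{x\in\Z}$ of points of $\R^k$ such that
$v_{x+N}=zv_x$. Its edges are the vectors $u_x=v_x-v_{x+1}$. It is said to be
{\em positive} if $\det(u_{x_1},\ldots,u_{x_k})>0$ whenever
$x_1<\cdots<x_k<x_1+N$. The set of positive $N$-gons, modulo the linear maps of
positive determinant, is denoted by $\cP_N$.
\end{defin}
Owing to the sign of $z$, it suffices to check positivity on
$u_0,\ldots,u_{N-1}$. These vectors determine $V$, so $\cP_N$ is the totally
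positive part of a Grassmannian. Set $p_x=(v_x,1)\in\R^{k+1}$, $o=(0,1)$ and
\begin{gather*}
D_x=\det(v_x,\ldots,v_{x+k-1})=\det(p_x,\ldots,p_{x+k-1},o),\\
E_x=\det(u_x,\ldots,u_{x+k-1})=\det(p_x,\ldots,p_{x+k}).
\end{gather*}
We shall use a standard fact about the positive Grassmannian
\cite{Rietsch,Postnikov}:
\begin{itemize}
\item[(P)] $\cP_N$ is a connected component of the set of $N$-gons, modulo the
same maps, such that $E_x>0$ for every $x$.
\end{itemize}
For $x_1<\cdots<x_k<x_{k+1}=x_1+N$, taking the determinant of the vectors
$v_{x_i}-v_{x_{i+1}}$ gives
\begin{equation}\label{vu}
(1-z)\det(v_{x_1},\ldots,v_{x_k})=\sum_{x_i\leq y_i<x_{i+1}}
\det(u_{y_1},\ldots,u_{y_k}).
\end{equation}
Thus $\Delta_I=\det(v_i)_{i\in I}$ is positive on $\cP_N$ for every subset $I$
of $\{0,\ldots,N-1\}$ with $k$ elements. Moreover
$(1-z)D_x\geq\max(E_x,qE_{x-1})$, so that the $N$-periodic sequences
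\begin{equation}\label{XY}
X_x=E_x/D_x,\quad Y_x=D_{x+1}/E_x\qquad\mbox{satisfy}\qquad X_x\leq2,\quad
Y_x\geq q/2 .
\end{equation}

Choose $I$, and normalize $V$ so that $(v_i)_{i\in I}$ is the canonical basis.
We equip $\cP_N$ with the measure
$$\omega(dV)=q^{k(k-1)/2}\prod_{x=0}^{N-1}E_x^{-1}
\prod_{0\leq x<N,\ x\notin I}dv_x .$$
Up to the power of $q$, it is the quotient of $\prod_{x=0}^{N-1}dv_x/E_x$ by the
Haar measure $|\det m|^{-k}dm$ of the linear group. Hence it does not depend on
$I$, and it is invariant under the shift of the indices. For $N$-periodic real
sequences $b$ and $c$, set
$$M_{b,c}(dV)=\prod_{x=0}^{N-1}X_x^{c_x}Y_x^{b_x}\ \omega(dV),\qquad
Z(b,c;q)=M_{b,c}(\cP_N).$$
The aim of this section is the following identity.

\begin{prop}\label{mass}
Set
$$F_{b,c}(s)=\prod_{x=0}^{N-1}\frac{\Gamma(s+b_x)}{\Gamma(s+c_x)},\qquad
\Pi(b,c)=\prod_{x=0}^{N-1}\ \prod_{y=x}^{x+k-1}\Gamma(c_x-b_y).$$
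If $\max b<\min c$, then $Z(b,c;q)$ is finite and
$$Z(b,c;q)=(-2\pi i)^{-k(k-1)/2}\,\Pi(b,c)\,\cW_k[F_{b,c}](-\log q),$$
where $\cH$ is deformed so as to surround all the poles of $F_{b,c}$.
\end{prop}
This is a Beta analogue of identities met in the mirror symmetry of
Grassmannians \cite{BCK,MR}.

\subsection{Two elementary moves}
The first move is a random version of the insertion of a knot in a spline
\cite{Boehm}. Given $V\in\cP_N$ and $B_0,\ldots,B_{k-1}\in(0,1)$, set
$v'_j=B_jv_j+(1-B_j)v_{j+1}$. Let $\tilde V$ be the $(N+1)$-gon such that
$$(\tilde v_0,\ldots,\tilde v_{N+1})=(v_0,v'_0,\ldots,v'_{k-1},v_k,\ldots,v_N).$$

\begin{lem}\label{insert}
The map $(V,B)\mapsto\tilde V$ is a bijection from $\cP_N\times(0,1)^k$ onto
$\cP_{N+1}$, and
\begin{equation}\label{X1}
\tilde X_1=B_0\cdots B_{k-1}\,E_0/\det(v'_0,\ldots,v'_{k-1}).
\end{equation}
For every real $\gamma$, it sends the measure
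$$M_{b,c}(dV)\prod_{j=0}^{k-1}B_j^{\gamma-b_j-1}(1-B_j)^{c_{j+1-k}-\gamma-1}dB_j$$
to $M_{\tilde b,\tilde c}$, where
$(\tilde b_0,\ldots,\tilde b_N)=(\gamma,b_0,\ldots,b_{N-1})$ and
$(\tilde c_{1-N},\ldots,\tilde c_1)=(c_{1-N},\ldots,c_0,\gamma)$.
\end{lem}
\begin{proof}
The edges $u_0,\ldots,u_{k-1}$ are replaced by
$\tilde u_j=B_{j-1}u_{j-1}+(1-B_j)u_j$, $0\leq j\leq k$, with the convention
$B_{-1}=0$, $B_k=1$. They satisfy
\begin{equation}\label{rel}
\sum_{j=0}^k(-1)^j\rho_j\tilde u_j=0,\qquad\mbox{where }\rho_k=1,\quad
\frac{\rho_j}{\rho_{j+1}}=\tau_j:=\frac{B_j}{1-B_j}.
\end{equation}
The bidiagonal $N\times(N+1)$ matrix which gives the new edges has nonnegative
minors. The only relation between its columns is (\ref{rel}), so any $k$ of
them are independent. By the Cauchy--Binet formula, $\tilde V$ is positive.

For $0\leq j<k$,
\begin{align*}
v'_j\wedge\cdots\wedge v'_{k-1}\wedge v_k&=B_j\cdots B_{k-1}\
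v_j\wedge\cdots\wedge v_k,\\
v_0\wedge v'_0\wedge\cdots\wedge v'_j&=(1-B_0)\cdots(1-B_j)\
v_0\wedge\cdots\wedge v_{j+1},
\end{align*}
and the same holds for the points $p_x$. Every $\tilde E_x$, and every
$\tilde D_x$ with $x\not\equiv1$, involves an old vertex. It is therefore an old
determinant of the same kind, multiplied by $B_j$ for each $v'_j$ which precedes
its old vertices and by $1-B_j$ for each $v'_j$ which follows them. This gives
(\ref{X1}) and
\begin{gather*}
\tilde X_x=X_x(1-B_{x+k-1})^{\un_{\{x>-k\}}}\quad(-N<x\leq0),\qquad
\tilde Y_{x+1}=Y_xB_x^{-\un_{\{x<k\}}}\quad(0\leq x<N),\\
\tilde Y_0\tilde X_1=\prod_{j=0}^{k-1}\tau_j,\qquad
\prod_{x=0}^N\tilde E_x=E_0\prod_{x=0}^{N-1}E_x\prod_{j=0}^{k-1}
B_j^{j+1}(1-B_j)^{k-j}.
\end{gather*}

Conversely, let $\tilde V\in\cP_{N+1}$. By Cramer's rule, its edges satisfy a
unique relation (\ref{rel}), with $\rho_j>0$. This determines $B\in(0,1)^k$ and
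then an $N$-gon $V$, continuously in $\tilde V$. The above expressions of the
$\tilde E_x$ show that $E_x>0$ for all $x$. As $\cP_{N+1}$ is connected, (P)
implies that $V\in\cP_N$.

It remains to check that $\tilde\omega=\omega\prod_jd\tau_j/\tau_j$. If
$(u_0,\ldots,u_{k-1})$ is normalized to be the canonical basis, then
\begin{equation}\label{omu}
\omega=q^{k(k-1)/2}(1-z)^{-k}\prod_{x=0}^{N-1}E_x^{-1}\prod_{x=k}^{N-1}du_x.
\end{equation}
The same normalization of $\tilde V$ is obtained by applying $T^{-1}$, where
$T=(\tilde u_0,\ldots,\tilde u_{k-1})$ has determinant $\prod_j(1-B_j)$. By
(\ref{rel}), $d(T^{-1}\tilde u_k)=\prod_j\tau_j^{j}d\tau_j$. Hence
$$\tilde\omega=q^{k(k-1)/2}(1-z)^{-k}(\det T)^{k+1}\prod_{x=0}^N\tilde E_x^{-1}
\prod_{x=k}^{N-1}du_x\prod_j\tau_j^jd\tau_j
=\omega\prod_j\frac{d\tau_j}{\tau_j}.\qedhere$$
\end{proof}

The second move slides one vertex along an edge.

\begin{lem}\label{slide}
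Assume that $N>k$ and $b_0<b_1<\min(c_1,c_{1-k})$. Let $V'$ be obtained from $V$
by replacing $v_1$, periodically, by $Bv_0+(1-B)v_1$. The map $(V,B)\mapsto V'$
sends
$$M_{b,c}(dV)\,B^{b_1-b_0-1}(1-B)^{c_{1-k}-b_1-1}dB\qquad\mbox{to}\qquad
\Be(b_1-b_0,c_1-b_1)\,M_{b',c},$$
where $b'$ is obtained from $b$ by exchanging $b_0$ and $b_1$.
\end{lem}
\begin{proof}
Since $u'_0=(1-B)u_0$ and $u'_1=u_1+Bu_0$, the polygon $V'$ is positive. The
determinants $E_{1-k},\ldots,E_0$ and $D_{2-k},\ldots,D_0$ are multiplied by
$1-B$. With $\tau=B/(1-B)$ we have $v_1=v'_1-\tau u'_0$, whence
$$E_1=E'_1-\tau A,\qquad D_1=D'_1-\tau C,$$
where $A=\det(u'_0,u_2,\ldots,u_k)>0$ and $C=\det(u'_0,v_2,\ldots,v_k)$. The
other determinants are unchanged. By (P), for a given $V'\in\cP_N$, the polygon
$V$ is positive exactly when $\tau<\tau_*:=E'_1/A$.

The three-term Pl\"ucker relation for the form
$\det(\,\cdot\,,p_2,\ldots,p_k,\,\cdot\,)$ and the vectors $p_0-p'_1$, $p'_1$,
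$p_{k+1}$, $o$ reads $AD'_1-CE'_1=E'_0D'_2$. Thus for $\tau=t\tau_*$,
$$E_1/E'_1=1-t,\qquad D_1/D'_1=1-t+t\kappa,\qquad\mbox{with }
\kappa=\tau_*Y'_1/Y'_0 .$$
As $dv_1=(1-B)^{-k}dv'_1$, we get
$$M_{b,c}(dV)=(1-B)^{b_0-c_{1-k}}(1-t)^{c_1-b_1-1}(1-t+t\kappa)^{b_0-c_1}
M_{b,c}(dV').$$
The image measure therefore has the following density with respect to
$M_{b,c}$:
$$\tau_*^{b_1-b_0}\int_0^1\frac{t^{b_1-b_0-1}(1-t)^{c_1-b_1-1}}
{(1-t+t\kappa)^{c_1-b_0}}\,dt=\Be(b_1-b_0,c_1-b_1)
\Big(\frac{Y'_0}{Y'_1}\Big)^{b_1-b_0}.\qedhere$$
\end{proof}

\subsection{Proof of proposition \ref{mass}}
Let us first show that $Z$ is finite, by induction on $N$. The set $\cP_k$ is a
point. For $N>k$, choose $\gamma$ strictly between $\max b$ and $\min c$. By
(\ref{XY}), $Z$ is at most a constant times the integral in which $b_0$ and
$c_1$ are replaced by $\gamma$. That integral is finite by lemma \ref{insert}
and the induction hypothesis. By dominated convergence, $Z$ is holomorphic on
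the set where $\max\re b<\min\re c$. Lemma \ref{slide} and the invariance under
the shift show that $Z/\Pi$ is a symmetric function of $b_0,\ldots,b_{N-1}$.

We shall identify $Z$ from its behaviour as $q$ tends to $0$ and from a
differential system.

\begin{lem}\label{asymp}
Assume that $\max b<\min c$. Let $J$ be a set of $k$ indices modulo $N$ such
that $b_i<b_j$ for $i\in J$, $j\notin J$, and set $b_J=\sum_{i\in J}b_i$. Then
\begin{equation}\label{coef}
\lim_{q\to0}\ q^{-b_J}\frac{Z(b,c;q)}{\Pi(b,c)}=\prod_{i\in J}
\frac{\prod_{j\notin J}\Gamma(b_j-b_i)}{\prod_{j=0}^{N-1}\Gamma(c_j-b_i)} .
\end{equation}
\end{lem}
\begin{proof}
By symmetry, we may assume that $J=\{N-k,\ldots,N-1\}$. Fix
$u_0,\ldots,u_{N-1}$ and let $q$ vary. For $0\leq x\leq N$, write
$$E_x=q^{(x+k-N)_+}\bar E_x,\qquad(1-z)D_x=q^{(x+k-N)_+}\bar D_x(q).$$
Then $\bar E_x$ does not depend on $q$. By (\ref{vu}), $\bar D_x$ is a
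polynomial with nonnegative coefficients and positive constant term, and
$\bar D_{N-k}(0)=\bar E_{N-k}$. By (\ref{omu}),
$$Z=q^{b_J}(1-z)^{\sum_x(c_x-b_x)-k}\int\prod_{x=0}^{N-1}
\bar E_x^{c_x-b_x-1}\bar D_x(q)^{b_{x-1}-c_x}\prod_{x=k}^{N-1}du_x .$$
In particular $Z$ is continuous in $q$. By monotone convergence, $q^{-b_J}Z$ has
a limit $Z^0$ as soon as $c_x\geq b_{x-1}$ for every $x$, and $Z^0$ does not
depend on $c_{N-k}$. If $N=k$, then $Z^0=1$, which is (\ref{coef}).

Consider now parameters $\tilde b,\tilde c$ of period $N+1$, and shift the
indices so that $J=\{1,\ldots,k\}$. Then $\tilde Z^0$ does not depend on
$\tilde c_1$, and may be computed with $\tilde c_1$ replaced by
$\gamma=\tilde b_0$. Lemma \ref{insert} gives
$\tilde Z^0=Z^0\prod_{j=0}^{k-1}\Be(\gamma-b_j,c_{j+1-k}-\gamma)$, that is
$$\frac{\tilde Z^0}{\Pi(\tilde b,\tilde c)}=\frac{Z^0}{\Pi(b,c)}
\prod_{i\in J}\frac{\Gamma(\tilde b_0-\tilde b_i)}
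{\Gamma(\tilde c_1-\tilde b_i)}.$$
Formula (\ref{coef}) follows by induction.
\end{proof}

The idea that the integrals of the Pl\"ucker coordinates solve a closed system
comes from Marsh and Rietsch \cite{MR}, who deal with an exponential weight.

\begin{lem}\label{ode}
Assume that $\max b+1<\min c$, and set $m_I(q)=\int(\Delta_I/D_0)\,dM_{b,c}$.
Let $e_x=c_{x-k}-b_x-\un_{\{x<k\}}$ for $0\leq x<N$ and $\zeta=z/(1-z)$. Then
$(m_I)$ solves the $k$-th exterior power of the system
\begin{equation}\label{system}
q\frac{dy_i}{dq}=b_iy_i-\sum_{x=0}^{N-1}(\un_{\{x>i\}}+\zeta)e_xy_x,\qquad
0\leq i<N,
\end{equation}
that is, the system satisfied by the $k\times k$ minors of $k$ solutions.
\end{lem}
\begin{proof}
Fix $I$, take $(v_i)_{i\in I}$ as the canonical basis and let $(h_i)_{i\in I}$
be the dual basis. Define $h_i$ for $i\in I+N\Z$ by $h_{i+N}=h_i/z$. In this
proof, $i$ runs through $I+N\Z$ unless otherwise stated. Let $n_x$ be the number
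of $i\in[0,x)$. The sequence $\eta_x=\sum_{i<x}h_i(v_x)$ is $N$-periodic, and
\begin{equation}\label{eta}
\eta_x=\sum_{i\in I}(\un_{\{x>i\}}+\zeta)h_i(v_x)\qquad(0\leq x<N).
\end{equation}
Consider the vector field $\partial$ on the set of pairs $(q,V)$ given by
$$\partial q=q,\qquad\partial v_x=\sum_{0\leq i<x}h_i(v_x)v_i+(\zeta-\eta_x)v_x
\qquad(x\geq0).$$
It is well defined, since $\partial v_{x+N}=z\,\partial v_x+zv_x$ and
$\partial v_i=0$ for $i\in I$. In $\R^{k+1}$,
$$\partial p_x=\sum_{0\leq i<x}h_i(v_x)p_i+
\zeta\Big(v_x,\sum_{i\in I}h_i(v_x)\Big)-\eta_xp_x .$$
Let us differentiate $D_x$ or $E_x$. A term with $i<x$ applies the same linear
map, of trace $1$, to all the columns. A term with $i\geq x$ adds multiples of
one column to other columns, and contributes nothing. Hence
$$\partial\log D_x=n_x+k\zeta-\sum_{y=x}^{x+k-1}\eta_y,\qquad
\partial\log E_x=n_x+k\zeta-\sum_{y=x}^{x+k}\eta_y,$$
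so that $\partial\log X_x=-\eta_{x+k}$ and
$\partial\log Y_x=\un_{\{x\in I\}}+\eta_x$ for $0\leq x<N$.

The divergence of $\partial$ with respect to $q^{-1}dq\prod_{x\notin I}dv_x$ is
$\sum_{x\notin I}(n_x+k\zeta-(k+1)\eta_x)$. As $\eta_i=\zeta$ for $i\in I$, its
divergence with respect to $q^{-1}dq\,\omega$ is
$k(k-1)/2-\sum_{i\in I}(n_i-\zeta)=k\zeta$. Thus its divergence with respect to
$q^{-1}dq\,(\Delta_I/D_0)M_{b,c}$ is
$$\sum_{i\in I}b_i-\sum_{x=0}^{N-1}e_x\eta_x .$$
Now $\Delta_Ih_i(v_x)$ is the determinant $\Delta_I$ in which $v_i$ is replaced
by $v_x$. In view of (\ref{eta}), an integration by parts against a test
function of $q$ gives the lemma, provided there is no boundary term.

To justify this, set $\|\Delta\|=\sum_J\Delta_J$ and
$\varphi=\sum_{x=0}^{N-1}\log(E_x/\|\Delta\|)$, and let $q$ stay in a compact
set. By (P), the sets $\{\varphi\geq-R\}$ are compact. The above formulas show
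that $\Delta_I|\eta_x|$ and $\Delta_I|\partial\varphi|$ are bounded by
$C\|\Delta\|$. A smooth cutoff depending on $\varphi/R$ can therefore be removed
as $R\to\infty$ if $\|\Delta\|/D_0$ is integrable.

For $-k<x\leq0$, consider the linear form
$\ell_x=\det(u_x,\ldots,u_{x+k-2},\,\cdot\,)/E_x$. By (\ref{vu}),
$|\ell_x(u_y)|\leq C/X_x$ for $0\leq y<N$. The matrix of these forms on
$u_0,\ldots,u_{k-1}$ is triangular with unit diagonal. Hence
$\det(u_y)_{y\in J}\leq CE_0\prod_{-k<x\leq0}X_x^{-1}$ for every $J$. By
(\ref{vu}) and (\ref{XY}), $\|\Delta\|/D_0\leq C\prod_{x=0}^{N-1}X_x^{-1}$,
which is integrable since $\max b+1<\min c$.
\end{proof}

Let us now solve (\ref{system}). Assume first that $\max b+1<\min c$ and that
the parameters are {\em generic}, i.e.\ that $1$, the $b_x$ and the $c_x$ are
rationally independent. The point $q=0$ is a regular singular point with
exponents $b_0,\ldots,b_{N-1}$. There is thus a basis of solutions, the $j$-th of
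which has the form $y_i=\sum_s\hat y_i(s)q^{-s}$ with $s=-b_j-n$, $n\geq0$. Set
$y_N=zy_0$. Subtracting consecutive equations yields
$$(s+b_{i-1})\hat y_{i-1}(s)=(s+c_{i-k}-\un_{\{i<k\}})\hat y_i(s)\quad
(1\leq i\leq N),\qquad\hat y_N(s)=\sigma\hat y_0(s+1).$$
Consequently $\hat y_i(s)=Q_i(s)\hat\phi(s)$ for $0\leq i<k$, where
$$Q_i(s)=\prod_{x=0}^{i-1}(s+b_x)\prod_{x=i+1-k}^{-1}(s+c_x-1),\qquad
\sigma\frac{\hat\phi(s+1)}{\hat\phi(s)}=\prod_{x=0}^{N-1}\frac{s+b_x}{s+c_x}.$$
Up to a constant, the first $k$ coordinates of the $j$-th solution are therefore
$Q_i(d/dw)\phi_j$, where $w=-\log q$ and
$$\phi_j=\sum_{n\geq0}\sigma^nq^{b_j+n}\
\mathrm{Res}(F_{b,c},-b_j-n).$$
Let $W_J$ be the Wronskian in $w$ of $(\phi_j)_{j\in J}$. The polynomials $Q_i$
have degree $k-1$ and $Z=m_{\{0,\ldots,k-1\}}$. By lemma \ref{ode}, $Z$ is a
linear combination of the $W_J$.

On the other hand, the residue theorem gives
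$f(w+i\pi(2l-k-1))=\sum_je^{-i\pi(2l-k-1)b_j}\phi_j$ in (\ref{defW}). By the
Cauchy--Binet and Vandermonde formulas,
$$\cW_k[F_{b,c}]=\sum_JW_J\prod_{j<l\mbox{ \scriptsize in }J}
\big(-2i\sin\pi(b_l-b_j)\big).$$
As $q\to0$, $W_J$ is equivalent to
$q^{b_J}\prod_{j<l}(b_j-b_l)\prod_j\mathrm{Res}(F_{b,c},-b_j)$, the products
being taken over $J$. Since $\Gamma(x)\Gamma(-x)\,x\sin\pi x=-\pi$, the term of
index $J$ in $\cW_k[F_{b,c}]$ is equivalent to $(-2\pi i)^{k(k-1)/2}q^{b_J}$
times the right side of (\ref{coef}). Write
$$Z/\Pi-(-2\pi i)^{-k(k-1)/2}\,\cW_k[F_{b,c}]=\sum_J\eps_J(b,c)W_J .$$
The $W_J$ are linearly independent. Cramer's rule, applied at finitely many
suitable values of $q$, extends each $\eps_J$ to a meromorphic function on the
connected set $\{\max\re b+1<\min\re c\}$. By lemma \ref{asymp}, $\eps_J$
vanishes at the generic points of the real open set on which $J$ indexes the $k$
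smallest $b_x$. Hence it vanishes identically. The proposition is thus proved
for generic parameters with $\max b+1<\min c$, and the general case follows by
analytic continuation. \qed

\section{Lyapunov exponents of Beta matrices}
Let $\alpha,\beta>0$ and $\mu=\alpha+\beta$. Let $(B_x)_{x\in\Z}$ be an
$N$-periodic sequence such that $B_0,\ldots,B_{N-1}$ are independent
Beta$(\alpha,\beta)$ variables. The associated {\em Beta matrix} is the operator
$$(Kv)_x=B_xv_x+(1-B_x)v_{x+1}.$$
For every $z\in\C^*$, it acts on the $N$-dimensional space $H_z$ of the complex
sequences such that $v_{x+N}=zv_x$. Let $K_1,K_2,\ldots$ be independent copies
of $K$. The sum of the first $k$ Lyapunov exponents on $H_z$ is the almost sure
limit
$$\Lambda_k(z)=\lim_n\frac1n\log\big\|{\textstyle\bigwedge^k}
(K_1\cdots K_n)_{|H_z}\big\|
=\inf_n\frac1nE\log\big\|{\textstyle\bigwedge^k}(K_1\cdots K_n)_{|H_z}\big\|.$$
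It is unchanged if the order of the factors is reversed. The stochastic matrices
on the torus correspond to $z=1$.

\begin{theo}\label{thbeta}
Let $1\leq k\leq N$, and let $F$ and $g$ be given by (\ref{Fbeta}).
\begin{itemize}
\item[(i)] Let $z=\sigma q$ with $0<q<1$. The probability measure $\nu$ on
$\cP_N$ proportional to $\prod_{x=0}^{N-1}(E_x/D_x)^{\mu}\,\omega$ is invariant:
if $V$ has law $\nu$ and is independent of $K$, then $KV$ has law $\nu$.
\item[(ii)] The function $\langle g\rangle_{k,F}$ continues to a holomorphic
function $L_k$ on $\cS$, and $\Lambda_k(\sigma e^{-w})=\re L_k(w)$ for every
$w\in\cS$.
\item[(iii)] $\Lambda_k(1)$ is given by (\ref{answer}).
\end{itemize}
\end{theo}
\noindent{\bf Remark. }If $\alpha$ and $\beta$ are integers, the integrals are
finite sums of residues. For $\alpha=\beta=1$ and $N=3$, one finds
$\lambda_2=\pi^2/9-5/3$ and $\lambda_3=-1$. The gap $(\pi^2-6)/9$ is the rate at
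which a randomly subdivided triangle becomes flat \cite{Volkov,NV}.

\subsection{Invariant distributions}
Let us prove $(i)$. We may assume that $N>k$. The measure $\nu$ is the
normalization of $M_{0,\mu}$, where $0$ and $\mu$ stand for constant sequences.
Write $v'=Kv$. We shall pass from $V$ to $KV$ by elementary moves.

First, insert $v'_0,\ldots,v'_{k-1}$. By lemma \ref{insert} with
$\gamma=\alpha$, the $(N+1)$-gon obtained has the law
\begin{equation}\label{law}
M_{\tilde b,\tilde c}\big/\big(Z(0,\mu;q)\,\Be(\alpha,\beta)^k\big),
\end{equation}
where $\tilde b=0$ and $\tilde c=\mu$, except that
$\tilde b_0=\tilde c_1=\alpha$. Next, for $j=0,-1,\ldots,k+1-N$ in this order,
replace the vertex $v_j$ by $v'_{j-1}$. Each step uses a new variable $B_{j-1}$.
Lemma \ref{slide}, shifted by $j-1$, applies because
$\tilde c_j=\tilde c_{j-k}=\mu$. It shows that the law keeps the form
(\ref{law}), the exceptional value of $\tilde b$ being moved from $j$ to $j-1$.

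At the end, we have the polygon $KV$ together with one extra vertex. Let us shift
the indices so that this vertex is $\tilde v_0$. The exceptional values are then
$\tilde b_0=\tilde c_{-k}=\alpha$. From now on, $V$ denotes the positive $N$-gon
obtained by deleting $\tilde v_0$, labelled so that $v_x=\tilde v_x$ for
$-N\leq x<0$. We have to show that it has the law $\nu$.

For $-k<x\leq0$, the Pl\"ucker relation for
$\tilde p_{x-1},\tilde p_0,\tilde p_{x+k},o$, the $k-1$ other columns being the
$\tilde p_y$ with $x\leq y<x+k$ and $y\neq0$, reads
$$\tilde D_xE_{x-1}=\tilde E_{x-1}D_x+\tilde E_xD_{x-1}.$$
Set $t_x=\tilde E_{x-1}D_x/(\tilde D_xE_{x-1})\in(0,1)$. Then
$\tilde X_x=(1-t_x)X_{x-1}$ for these $x$, while $\tilde X_x=X_x$ for
$-N\leq x<-k$, and $\tilde X_{-k}\tilde Y_0=\prod_xt_x/(1-t_x)$. The density of
$M_{\tilde b,\tilde c}$ with respect to $\tilde\omega$ is therefore
$$\prod_{x=0}^{N-1}X_x^\mu\prod_{-k<x\leq0}t_x^\alpha(1-t_x)^\beta .$$
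For a fixed $V$, the determinants $\tilde E_{-k},\ldots,\tilde E_0$ are linear
forms in $\tilde p_0$. The form $\tilde E_x$ vanishes at
$\tilde p_1,\ldots,\tilde p_{x+k}$ and equals $\pm E_x$ at $\tilde p_{x+k+1}$.
Since $\det(\tilde p_1,\ldots,\tilde p_{k+1})=E_0$, the determinant of these
forms is $\pm E_{-k}\cdots E_{-1}$. Hence their ratios determine $\tilde v_0$,
the map $\tilde V\mapsto(V,t)$ is one-to-one, and
$$\tilde\omega=\omega\ \frac{E_{-k}\cdots E_{-1}}
{\tilde E_{-k}\cdots\tilde E_0}\,d\tilde v_0
=\omega\prod_{-k<x\leq0}d\log\frac{\tilde E_{x-1}}{\tilde E_x}
=\omega\prod_{-k<x\leq0}\frac{dt_x}{t_x(1-t_x)} .$$
By (\ref{law}), the law of $(V,t)$ is a restriction of
$\nu\otimes\mathrm{Beta}(\alpha,\beta)^{\otimes k}$. Both are probability
measures, so they are equal. \qed

\subsection{Computation of $\Lambda_k(\sigma q)$}
Given the Beta variables, let each site $x$ modulo $N$ choose, independently at
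each step, to be sent to $x$ with probability $B_x$ and to $x+1$ otherwise. The
composition of $n$ steps is a nondecreasing map $\Phi:\Z\to\Z$ which commutes
with the translation by $N$. Let $\bP$ and $\bE$ refer to these choices, and let
$T=K_1\cdots K_n$. For $f_1,\ldots,f_k\in H_z$, we have the Karlin--McGregor
formula
\begin{equation}\label{KM}
\det\big(Tf_j(x_i)\big)=\bE\det\big(f_j(\Phi(x_i))\big).
\end{equation}
Indeed, for one step it follows from multilinearity if the $x_i$ are distinct
modulo $N$, and both sides vanish otherwise.

Let $(x_i)_{i\in\Z}$ be increasing with $x_{i+k}=x_i+N$. Let $(A_j)_{j\in\Z}$ be
an increasing sequence of disjoint intervals with $A_{j+k}=A_j+N$, and take
$f_j=\sum_mz^m\un_{A_{j+mk}}$. The determinant (\ref{KM}) is then the Laurent
polynomial
\begin{equation}\label{dz}
d(z)=\sum_{m\in\Z}(\sigma z)^m\,\bP\big(\Phi(x_i)\in A_{i+m}
\mbox{ for all }i\big).
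\end{equation}
The entries of $\bigwedge^kT$ are the case where the $A_j$ are points. When
$\sigma z>0$ they are nonnegative. They are all positive for $n$ larger than some
deterministic $n_0$, since particles can be moved one at a time.

Let $z=\sigma q$ with $0<q<1$, let $V$ have law $\nu$ and set
$V_n=K_n\cdots K_1V$. The minors of $V$ being positive,
$n^{-1}\log\sum_I\Delta_I(V_n)$ converges to $\Lambda_k(z)$. By $(i)$, the law of
$\sum_I\Delta_I(V_n)/D_0(V_n)$ does not depend on $n$, and the increments of
$\log D_0(V_n)$ are stationary. The ergodic theorem and (\ref{X1}) give
$$\Lambda_k(z)=E\log\frac{D_0(KV)}{D_0(V)}
=k\big(\psi(\alpha)-\psi(\mu)\big)+E\log X_0-E\log\tilde X_1,$$
provided the last two expectations are finite. The first is the derivative of
$\log Z$ with respect to $c_0$ at $(0,\mu)$. As $\tilde X_1\leq2$, the second is
the right derivative of $\log Z(\tilde b,\tilde c;q)$ with respect to
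$\tilde c_1$, at the parameters of (\ref{law}). When $\tilde c_1=\alpha+\delta$
with $\delta>0$, proposition \ref{mass} applies, with
$F_{\tilde b,\tilde c}(s)=F(s)\Gamma(s+\alpha)/\Gamma(s+\alpha+\delta)$. Thus
both expectations are finite and, with $w=-\log q$,
$$E\log X_0=k\psi(\mu)-\langle\psi(\cdot+\mu)\rangle_{k,F}(w),\qquad
E\log\tilde X_1=k\psi(\alpha)-\langle\psi(\cdot+\alpha)\rangle_{k,F}(w).$$
We have obtained
\begin{equation}\label{real}
\Lambda_k(\sigma e^{-w})=\langle g\rangle_{k,F}(w)\qquad\mbox{for }w>0.
\end{equation}

\subsection{Proof of assertions $(ii)$ and $(iii)$}
The following lemma is of a kind known for periodic totally nonnegative matrices
(see \cite{LP}). We include a proof.

\begin{lem}\label{zeros}
If $d$ is not identically zero, its zeros in $\C^*$ satisfy $\sigma z<0$.
\end{lem}
\begin{proof}
The matrix $S(i,j)=T\un_{A_j}(x_i)$, $i,j\in\Z$, is banded and $k$-periodic, and
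$d(z)$ is its determinant on the sequences such that $u_{j+k}=zu_j$. Like each
$K_n$, it does not increase the number of sign changes of a real sequence. Any
finitely many of its rows are linearly independent, since otherwise $d$ would
vanish for all but finitely many $z$.

Suppose that $Su=0$, where $u_{j+k}=zu_j$, $u_{j_0}\neq0$ and $-\sigma z$ is not
a positive real. After multiplying $u$ by a constant, the numbers
$(-1)^{km}\re u_{j_0+km}$ are nonzero, and they change sign with a positive
frequency. Each such change forbids the signs to alternate all along
$[j_0+km,j_0+k(m+1)]$. Choose a finitely supported $u'$ such that
$(Su')_i=(-1)^i$ for $1\leq i\leq R$. For $\eps$ small, $\re u+\eps u'$ has at
most $(1-c)R+C$ sign changes on the columns involved, where $c>0$ and $C$ do not
depend on $R$. Its image by $S$ has $R-1$ sign changes on these rows. This is
impossible for $R$ large.
\end{proof}

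Let $\cC$ be the closure, for the locally uniform convergence on $\cS$, of the
set of functions
$$\varphi(w)=c+c'w+\sum_{j}m_j\log(1+r_je^{-w}),\qquad c,c'\in\R,\quad
m_j,r_j>0,$$
where the sum is finite. By lemma \ref{zeros}, $\log d(\sigma e^{-w})$ belongs to
$\cC$. The second derivative of $\log(1+re^{-w})$ is
$\frac14\cosh^{-2}((w-\log r)/2)$. Hence the elements of $\cC$ are convex on $\R$
and, for $w$ in a compact subset of $\cS$,
$$|\varphi''(w)|\leq C\int_0^1\varphi''\leq
C\big(\varphi(2)-\varphi(1)-\varphi(0)+\varphi(-1)\big).$$
Montel's theorem and the identity theorem give the following property:
\begin{itemize}
\item[(M)] a subset of $\cC$ which is bounded at $-1,0,1,2$ is relatively
compact. On $\cC$, convergence at every rational point is equivalent to locally
uniform convergence.
\end{itemize}

Let $d_n$ be a fixed entry of $\bigwedge^k(K_1\cdots K_n)$. For real $w$, the
positivity of the products of $n_0$ factors shows that
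$n^{-1}\log d_n(\sigma e^{-w})$ converges in probability to the finite number
$\Lambda_k(\sigma e^{-w})$. By (M), it converges in probability on $\cS$ to a
function $L_k\in\cC$, which is the same for all the entries. Thus
$\Lambda_k(\sigma e^{-w})=\re L_k(w)$, and (\ref{real}) gives $(ii)$.

For $k$ odd, $(iii)$ is the case $w=0$. For $k$ even, the zeros of $d$ are
positive, so that
\begin{equation}\label{mono}
\theta\mapsto|d(e^{i\theta})|\mbox{ is nondecreasing on }[0,\pi].
\end{equation}
The same is then true of $\Lambda_k(e^{i\theta})$. By Fatou's lemma, $\Lambda_k$
is an infimum of upper semicontinuous functions. Hence
$\Lambda_k(1)=\lim_{\theta\downarrow0}\Lambda_k(e^{i\theta})$, which is $(iii)$.
\qed

\section{Lyapunov exponents of the sticky flow}
Let $a>0$ and let $(K_{s,t})$ be the Brownian sticky flow on $S^1$ of parameter
$1/(1+a)$, in the normalization of \cite{LL}. The growth of $k$-dimensional
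volumes under $K_{0,t}$ is measured by
$$U_k(t)=\sup\big|\det(\nu_iK_{0,t}f_j)_{1\leq i,j\leq k}\big|,$$
the supremum being taken over the probability measures $\nu_i$ with a continuous
density and the continuous functions $f_j$ bounded by $1$.

\begin{theo}\label{thsticky}
Let $k\geq1$, and let $F$ and $g$ be given by (\ref{Fsticky}).
\begin{itemize}
\item[(i)] The function $\cW_k[F]$ is not identically zero, and
$\langle g\rangle_{k,F}$ continues to a holomorphic function $L_k$ on $\cS$. The
number $\Lambda_k$ defined by (\ref{answer}) is finite, and
$\lambda_k=\Lambda_k-\Lambda_{k-1}$ (with $\Lambda_0=0$) is nonincreasing in $k$.
\item[(ii)] As the integer $t$ tends to $+\infty$, $t^{-1}\log U_k(t)$ converges
in $L^1$ to $\Lambda_k$.
\end{itemize}
\end{theo}
\noindent{\bf Remark. }
\begin{enumerate}
\item Clearly $U_1=1$. Up to a factor $2$, $U_2(t)$ is the supremum of the total
variation norms $\|\nu_1K_{0,t}-\nu_2K_{0,t}\|$. Thus $-\lambda_2$ is the rate at
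which the flow loses memory.
\item If $a>2$ and the denominator does not vanish, then
$$\lambda_2=-\frac{a^2}{2}\,\re\frac{\int_{\cH}\psi''(s)e^{2\pi is-a\psi(s)}ds}
{\int_{\cH}e^{2\pi is-a\psi(s)}ds}.$$
Indeed, let $h$ be defined as $f$, with $gF$ in place of $F$. The functions
$f,f',h,h'$ are continuous on $\re w\geq0$. Dilating $\cH$ by $1/\theta$ shows
that $f'(-i\theta)\sim(-i\theta)^{a-2}/\Gamma(a-1)$ as $\theta\downarrow0$, and
that $f,h,h'$ are of smaller order at $-i\theta$. Hence $L_2(i\pi-i\theta)$ tends
to $h(2\pi i)/f(2\pi i)$.
\end{enumerate}

Let us explain the scheme of the proof. Assertion $(i)$ is a passage to the limit
in theorem \ref{thbeta}. For $(ii)$, the limits in $N$ and in $t$ have to be
exchanged. This is done first for real $w$, where the determinants are positive
and lie between a supermultiplicative and a submultiplicative quantity. Property
(M) then carries the estimate to complex $w$. A last step consists in passing
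from a fixed determinant to the supremum $U_k$.

\subsection{The discrete model and the proof of assertion $(i)$}
Consider the walk on $\frac1{2N}\Z$ with steps $\pm\frac1{2N}$, whose transition
probabilities are $1$-periodic in space and otherwise independent, with law
Beta$(\frac a{2N},\frac a{2N})$. One unit of time is made of $4N^2$ steps. For
integers $s\leq t$, let $K^N_{s,t}$ be its kernel on $\frac1N\Z$. The space $H_z$
now consists of the functions such that $f(x+1)=zf(x)$.

The only property of the sticky flow we need is the convergence theorem of
\cite{LL}, with the second remark that follows it: {\em if probability measures
$\nu_1^N,\ldots,\nu_r^N$ on $\frac1N\Z/\Z$ converge weakly to
$\nu_1,\ldots,\nu_r$, then $(\nu_i^NK^N_{0,t})_i$ converges in law to
$(\nu_iK_{0,t})_i$.} In \cite{LL} the number of steps is a Poisson variable of
mean $4N^2t$. This makes no difference, since the displacement of the walk during
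$O(N)$ steps tends to $0$ in probability.

On $H_z$, the operator $K^N_{0,1}$ is $z^{-2N}$ times a product of $4N^2$ Beta
matrices with $\alpha=\beta=\frac a{2N}$. By theorem \ref{thbeta}, the sum of its
first $k$ exponents on $H_{\sigma e^{-w}}$ is $\re L^N_k(w)$, where $L^N_k\in\cC$
is $2Nkw$ plus $4N^2$ times the function of that theorem. By reflection of the
space, $L^N_k$ is even.

Let $F_N$ be the function $F$ of (\ref{Fbeta}). A translation of the contour
gives $\cW_k[F_N(\cdot+\delta)](w)=e^{-k\delta w}\cW_k[F_N](w)$, whence
$\langle F_N'/F_N\rangle_{k,F_N}(w)=-kw$. It follows that
$L_k^N=\langle g_N\rangle_{k,F_N}$ for $\re w>0$, with
$$g_N(s)=-2N^2\Big(\psi(s)-2\psi\big(s+\tfrac a{2N}\big)
+\psi\big(s+\tfrac aN\big)\Big),\qquad
F_N(s)=\exp\Big(-\int_0^a\psi\big(s+\tfrac uN\big)du\Big).$$
On $\cH$, these functions converge to those of (\ref{Fsticky}), and they are
bounded by a fixed polynomial in $|s|$.

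Suppose that $\cW_k[F]$ vanishes identically. The $k$ translates of $f$ in
(\ref{defW}) are then linearly dependent, so that
$\int_{\cH}F(s)Q(s)e^{ws}ds=0$ for all $w>0$, for some nonzero trigonometric
polynomial $Q$. A Laplace transform over $w>1$ shows that the Cauchy integral
$\int_{\cH}F(s)Q(s)e^s(p-s)^{-1}ds$ vanishes for $p$ outside $\cH$. By the jump
formula, $FQ$ extends holomorphically inside $\cH$. This is absurd, since $F$ has
an essential singularity at $0$.

Thus $L_k^N(w)$ converges to $\langle g\rangle_{k,F}(w)$ for all $w>0$ outside a
discrete set. Being even and convex, the $L_k^N$ are locally bounded on $\R$. By
(M), they converge on $\cS$ to an even function $L_k\in\cC$ which continues
$\langle g\rangle_{k,F}$.

For $0<\theta<\pi$, let $\Lambda_k^\theta$ be the limit as $N\to\infty$ of the
sum of the first $k$ exponents on $H_{e^{i\theta}}$. It is concave in $k\geq0$,
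and it tends to $\Lambda_k$ as $\theta\downarrow0$; for $k$ even, this limit is
monotone by (\ref{mono}). Hence $\Lambda_k$ is concave in $k$. It is finite for
$k$ odd, and therefore for all $k$. \qed

\subsection{Two estimates on coalescing walks}
From now on $k$ is fixed, $N$ is large, and the constants $c,C$ depend neither on
$N$ nor on $t$. Let $\Phi_{s,t}$ be the random map sampled from $K^N_{s,t}$ as in
section 3.2: an arrow, to the left or to the right, is drawn at each space-time
site. It is extended to $\R$ by $\Phi(x)=\Phi(\lfloor Nx\rfloor/N)$. The symbols
$P$ and $E$ include the average over the Beta variables. Under $P$, the arrows of
a period are independent and fair. We shall also use the dual paths, which run
backward in time between the sites and never cross an arrow.

Let $\Xi$ be the range of $\Phi_{0,1}$ and let $\Xi'\subset\frac1N\Z$ be the set
of its jumps.

\begin{lem}\label{density}
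The probability that $\Xi$ contains $m\leq k$ given points, distinct modulo $1$,
is at most $CN^{-m}$. The same holds for $\Xi'$.
\end{lem}
\begin{proof}
A point is in $\Xi'$ if two neighbouring walks have not met after $4N^2$ steps.
Their difference is a lazy symmetric walk on $\frac1N\Z$, started at $1/N$ and
absorbed at $0$ and $1$, so this has probability at most $C/N$. The same bound
holds for $\Xi$, which has as many points per period. Distinct points of $\Xi$
are certified by disjoint paths, and distinct points of $\Xi'$ by disjoint dual
paths. By Reimer's inequality \cite{Reimer}, the probability that events occur
disjointly under a product measure is at most the product of their probabilities.
\end{proof}

Let us call {\em frame} an increasing sequence $I=(I_i)_{i\in\Z}$ of disjoint
compact intervals of positive length such that $I_{i+k}=I_i+1$. The marking of
sites in the next proof is a discrete form of a construction of \cite{SSS}.

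\begin{lem}\label{barrier}
For all frames $I$ and $J$, the variable
$\Upsilon=-\log\bP(\Phi_{0,1}(I_i)\subset J_i\mbox{ for all }i)$ is bounded in
$L^2$, uniformly in large $N$.
\end{lem}
\begin{proof}
Let $1\leq\beta\leq\sqrt N$. For $1\leq M\leq N$, the probability that
$\min(B,1-B)\geq e^{-M}$ is at least $cM/N$. We can therefore choose
$M\leq C\beta$ such that this probability is $\beta/N$. The sites where this
inequality holds are said to be {\em marked}.

Choose $2k$ straight corridors per period, disjoint and of fixed positive width.
Two of them lie on either side of $I_i$ at time $0$, and inside $J_i$ at time
$1$. In each corridor, start a dual path on the axis at time $1$. Whenever it
meets a marked site, change the arrow if necessary so that it steps toward the
axis. Stop it if it leaves the corridor. These paths are called {\em barriers}.

Let $S_n$ be the position of a barrier relative to the axis after $n$ steps, in
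lattice units. For $\beta$ large, its drift toward $0$ is at least
$\vartheta=\beta/2N$, so that $\cosh(\vartheta S_n)-n\vartheta^2$ is a
supermartingale. Thus all the barriers stay in their corridors, except with
probability $C\beta^2e^{-c\beta}$. In that case, the modified arrows send each
$I_i$ into $J_i$.

Condition on such barriers, and consider the $2k$ forward paths started from the
ends of $I_1,\ldots,I_k$. Each of them, say $(\xi_n)$, stays between two barriers.
It steps away from a barrier when it visits one of the sites used by that barrier,
and its other steps are fair. Let $\Theta(x,t)$ be a fixed smooth function such
that $\partial_x\Theta$ equals $1$ near the left corridor and $-1$ near the right
one. By Taylor's formula,
$$\Big|\sum_n\partial_x\Theta\big(\xi_n,\tfrac n{4N^2}\big)(\xi_{n+1}-\xi_n)\Big|
\leq C.$$
Each visit contributes $1/2N$ to this sum, and the other terms form a martingale
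with increments bounded by $C/N$. By Azuma's inequality, there are at most
$C\beta N$ visits, except with probability $Ce^{-c\beta^2}$.

Given all the modified arrows, the sites used by the barriers are marked
independently, each with probability at most $2\beta/N$. Let $\mathcal A$ be the
event that the barriers stay in their corridors and that the $2k$ paths visit at
most $C\beta^2$ of their marked sites. We conclude that
$P(\mathcal A)\geq1-Ce^{-c\beta}$, and hence that $\bP(\mathcal A)\geq1/2$ except
with probability $Ce^{-c\beta}$.

Now fix the Beta variables and the unmarked arrows, and thereby the barriers. On
$\mathcal A$, the probability of a realization of the $2k$ paths without
modification is at least $e^{-CM\beta^2}$ times its probability with modification.
Consequently,
$$P(\Upsilon>C\beta^3)\leq Ce^{-c\beta}\qquad\mbox{for }1\leq\beta\leq\sqrt N.$$
In particular, some configuration of arrows realizes the event of the lemma. So
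$\Upsilon$ is at most the sum of $|\log B(1-B)|$ over the $4N^3$ sites, whose
$L^4$ norm is at most $CN^4$. This controls the contribution of
$\{\Upsilon>CN^{3/2}\}$ and ends the proof.
\end{proof}

\subsection{Uniform estimates for real $w$}
For real $w$ and frames $I,J$, set
\begin{align*}
p_{s,t}&=\bE\big(e^{-kw\Phi_{s,t}(0)}\ ;\ \Phi_{s,t}\mbox{ takes at least $k$
values modulo }1\big),\\
G_{s,t}(I,J)&=\bE\big(e^{-kw\Phi_{s,t}(0)}\ ;\ \exists m\ \forall i,\
\Phi_{s,t}(I_i)\subset J_{i+m}\big).
\end{align*}
As $|\Phi(x)-x-\Phi(0)|\leq1$ for every $x$, we have for $r<s<t$
\begin{equation}\label{mult}
G_{s,t}\leq p_{s,t},\qquad p_{r,t}\leq Cp_{r,s}p_{s,t},\qquad
G_{r,t}(I,J')\geq c\,G_{r,s}(I,J)\,G_{s,t}(J,J').
\end{equation}
We shall write $x_t^N=\bar o(t)$ if $t^{-1}\limsup_N|x_t^N|$ tends to $0$ as
$t\to\infty$.

\begin{prop}\label{uniform}
Along a subsequence of values of $N$, for every rational $w$ and all frames $I$
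and $J$,
$$E|\log p_{0,t}-tL_k(w)|+E|\log G_{0,t}(I,J)-tL_k(w)|=\bar o(t).$$
\end{prop}
\begin{proof}
By (\ref{mult}), lemma \ref{barrier} and the bound $Ep_{0,1}\leq C$, the $L^2$
norms of $\log p_{0,t}$ and $\log G_{0,t}(I,J)$ are at most $Ct$. For a fixed $N$,
(\ref{dz}) shows that $p_{0,t}$ is comparable to the sum of the entries of
$\bigwedge^kK^N_{0,t}$ on $H_{\sigma e^{-w}}$. Its growth rate is thus
$L_k^N(w)$, and (\ref{mult}) gives
\begin{equation}\label{sandwich}
E\log G_{0,t}(I,I)-C\leq tL_k^N(w)\leq E\log p_{0,t}+C.
\end{equation}
Choose the subsequence so that $\ell_t=\lim_NE\log p_{0,t}$ exists for every $t$
and every rational $w$. By subadditivity, $\ell_t/t$ has a limit
$\ell\geq L_k(w)$.

We shall compare $p$ with $G$. Let $1/\delta$ be an integer; the constants $C$
below do not depend on it. Let $G^*$ be the sum of the $G_{1,t+1}(I',J')$ over the
frames with ends in $\delta\Z$, which are finitely many up to a shift of the
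index. Write $\Phi=\Phi_{1,t+1}$. Let $\Xi$ be the range of $\Phi_{0,1}$, and let
now $\Xi'$ be the set of jumps of $\Phi_{t+1,t+2}$. Consider the event
$\mathcal R$ that none of the intervals
\begin{equation}\label{intervals}
[\Phi(\xi-\delta)-2\delta,\ \Phi(\xi+\delta)+2\delta],\qquad\xi\in\Xi,
\end{equation}
meets $\Xi'$. Their length, averaged over all the lattice points $\xi$ of a
period, is $6\delta+O(1/N)$. By lemma \ref{density},
$P(\mathcal R^c\mid\Phi)\leq C\delta$ for $N$ large.

Suppose that $\mathcal R$ holds and that $\Phi_{0,t+2}$ takes at least $k$ values
modulo $1$. Then there is an increasing sequence $(\xi_i)$ in $\Xi$, with
$\xi_{i+k}=\xi_i+1$, whose intervals (\ref{intervals}) are separated by points of
$\Xi'$. Hence $\Phi(I'_i)\subset J'_i$ for some frames with ends in $\delta\Z$:
take $I'_i$ inside $[\xi_i-\delta,\xi_i+\delta]$ and $J'_i$ inside
(\ref{intervals}). Let us average over the first and the last unit of time, using
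the Cauchy--Schwarz inequality on $\mathcal R^c$. With $\rho=G^*/p_{1,t+1}$, we
obtain
$$E\big(p_{0,t+2}\mid\mbox{medium on }[1,t+1]\big)\leq
C\big(\min(1,\rho)+\sqrt\delta\big)\,p_{1,t+1}.$$
By Jensen's inequality,
$$E\log p_{0,t+2}-E\log p_{0,t}\leq C-\tfrac12|\log\delta|\,P(\rho<\sqrt\delta).$$
There are infinitely many $t$ such that $\ell_{t+2}-\ell_t\geq2\ell-1$. For such a
$t$ and for $N$ large, $P(\rho<\sqrt\delta)\leq C/|\log\delta|$.

On the event $\{\rho\geq\sqrt\delta\}$, we bound $G_{0,t+2}(I,I)$ from below by
$$c\,G_{0,1}(I,I')\,G_{1,t+1}(I',J')\,G_{t+1,t+2}(J',I),$$
where $(I',J')$ gives the largest term of $G^*$. Lemma \ref{barrier} applies to the
finitely many possible outer factors. On the complementary event we use the $L^2$
bounds. This yields
$$E\log G_{0,t+2}(I,I)\geq E\log p_{0,t}-C_\delta-Ct\,|\log\delta|^{-1/2}.$$
As $\delta$ is arbitrary, (\ref{sandwich}) shows that $\ell=L_k(w)$.

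Thus for every $\eps>0$, there are arbitrarily large $m$ such that
$E\log p_{0,m}$ and $E\log G_{0,m}(I,I)$ are both within $\eps m$ of $mL_k(w)$ for
$N$ large. Cut $[0,t]$ into blocks of length $m$, followed by one block of length
between $1$ and $m$. By (\ref{mult}), $\log p_{0,t}$ is bounded above, and
$\log G_{0,t}(I,J)$ below, by sums of independent variables with bounded
variances. For $m$ large, the means of these sums are within $2\eps t+C_m$ of
$tL_k(w)$. Since $G\leq p$, the proposition follows.
\end{proof}

\subsection{Proof of assertion $(ii)$}
Let $N$ run through the above subsequence. For $|z|=1$, set
$$U^N_t(z)=\sup\big\{|\det(K^N_{0,t}f_j(x_i))|\ :\ x_i\in\tfrac1N\Z,\
f_j\in H_z,\ \|f_j\|_\infty\leq1\big\}.$$
This quantity is submultiplicative in time. Indeed, given $k$ independent functions
$g_j\in H_z$, choose points $\xi_l$ which maximize $|\det g_j(\xi_l)|$. By Cramer's
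rule, $g_j=\sum_lg_j(\xi_l)\tilde g_l$ with $\|\tilde g_l\|_\infty\leq1$. It follows
that
\begin{equation}\label{Ulow}
\liminf_NE\log U^N_t(e^{i\theta})\geq t\Lambda_k^\theta\qquad(0<\theta<\pi).
\end{equation}

For $y\in(0,1]$, let $\chi_y\in H_z$ be the function equal to $\un_{[0,y)}$ on
$[0,1)$. For $x\in[0,1)^k$ and $y\in(0,1]^k$, set
$$d_t(x,y;z)=\det\Big(K^N_{0,t}\chi_{y_j}\big(\lfloor Nx_i\rfloor/N\big)\Big),
\qquad V_t^N(z)=\int|d_t(x,y;z)|\,m(dx,dy),$$
where $m=\prod_idx_i\prod_j(dy_j+\delta_1(dy_j))$. We claim that
\begin{equation}\label{smooth}
E\big(U^N_{t+2}(z)\mid\mbox{medium on }[1,t+1]\big)\leq C\,\bar V^N_t(z),
\end{equation}
where $\bar V^N_t$ is the copy of $V_t^N$ built on $[1,t+1]$, and $C$ does not
depend on $z$.

To see this, apply (\ref{KM}) to the first and to the last unit of time. The points
$x_i$ are replaced by points of $\Xi$, and $f_j$ by $f_j\circ\Phi_{t+1,t+2}$. The
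latter is a combination of the $\chi_y$, $y\in(\Xi'\cap(0,1))\cup\{1\}$, with
coefficients bounded by $2$. Thus $U^N_{t+2}(z)$ is at most $C$ times the
$\bE$-expectation of the sum of the $|d_t(\xi,y;z)|$, built on $[1,t+1]$, over the
$k$-tuples of distinct points $\xi_i\in\Xi\cap[0,1)$ and
$y_j\in(\Xi'\cap(0,1))\cup\{1\}$. Lemma \ref{density} gives (\ref{smooth}).

\subsubsection{The lower bound}
By (\ref{Ulow}), (\ref{smooth}) and Jensen's inequality,
$$\liminf_NE\log V_t^N(e^{i\theta})\geq(t+2)\Lambda_k^\theta-C.$$
The mean displacement of the walk is bounded uniformly in $N$, so
$E|V_t^N(e^{i\theta})-V_t^N(1)|\leq C_t\theta$. Hence for $\eps>0$,
$$\liminf_NE\log\big(\eps+V^N_t(1)\big)\geq(t+2)\Lambda_k^\theta-C
-C_t\theta/\eps .$$
For given $x$ and $y$, almost surely $K_{0,t}(x,\{y\})=0$. The convergence theorem
of \cite{LL} and dominated convergence therefore show that the moments of the
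bounded variable $V^N_t(1)$ converge to those of
$$V_t=\int\big|\det K_{0,t}\big(x_i,[0,y_j)\big)\big|\,m(dx,dy).$$
Approximating indicators by continuous functions gives $V_t\leq CU_k(t)$. Letting
$N\to\infty$, then $\theta\to0$, then $\eps\to0$, we obtain
\begin{equation}\label{lower}
E\log U_k(t)\geq t\Lambda_k-C .
\end{equation}

\subsubsection{The upper bound}
Fix $0<x_1<\cdots<x_k<1$ and $0=y_0<y_1<\cdots<y_k\leq1$. For $N$ large,
$d_t(x,y;\cdot)$ is a determinant of the form (\ref{dz}), with
$A_j=[y_{j-1},y_j)$. Choose frames such that $x_i$ is interior to $I_i$ and
$J_j\subset A_j$. For real $w$,
$$c\,G_{0,t}(I,J)\leq d_t(x,y;\sigma e^{-w})\leq Cp_{0,t}.$$
By proposition \ref{uniform} and (M), the element $t^{-1}\log d_t(x,y;\sigma e^{-w})$
of $\cC$ converges in probability to $L_k$, locally uniformly on $\cS$, when
$N\to\infty$ and then $t\to\infty$.

Let $\eps>0$, and let $\beta_t$ be the $m$-measure of the set of $(x,y)$ such that
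$|d_t(x,y;1)|>e^{t(\Lambda_k+\eps)}$. We use the above convergence at $w=0$ if $k$
is odd, and together with (\ref{mono}) if $k$ is even. By Fatou's lemma,
\begin{equation}\label{small}
\lim_{t\to\infty}\limsup_NE\beta_t=0 .
\end{equation}

Set $Y_t=e^{-t(\Lambda_k+\eps)}U^N_t(1)$. We have
$V^N_t(1)\leq Ce^{t(\Lambda_k+\eps)}+\beta_tU_t^N(1)$. By (\ref{smooth}) and
Jensen's inequality, for $R\geq1$,
\begin{align*}
E\log(R+Y_{t+2})&\leq E\log(R+C+C\beta_tY_t)\\
&\leq E\log(R+Y_t)+C/R+C'P(C\beta_t>1).
\end{align*}
Let us sum over $t$, use (\ref{small}) and let $R$ tend to $+\infty$. We get
$E\log^+Y_t=\bar o(t)$.

Finally, $U_k(t)$ is the supremum of a countable family of determinants. By
\cite{LL}, any finite subfamily is the limit in law of discrete determinants which
are bounded by $U^N_t(1)$. Hence
$$E\big(\log U_k(t)-t(\Lambda_k+\eps)\big)_+\leq\liminf_NE\log^+Y_t=o(t).$$
As $\eps$ is arbitrary, this and (\ref{lower}) prove the convergence in $L^1$.
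\qed

\subsection{The coalescing limit}
As $a$ tends to $0$, the sticky flow approaches the coalescing flow, whose kernels
have finite rank. The formula shows how the exponents diverge.

\begin{corol}
For every odd $k$, $a(\lambda_1+\cdots+\lambda_k)$ converges to $-k^2(k^2-1)$ as
$a$ tends to $0$.
\end{corol}
\begin{proof}
Since $L_k$ is even and convex on $\R$, it suffices to find the limit of
$aL_k(w)$ for every $w>0$. Replace $\cH$ by the circles $s=u-n$, $|u|=1/4$,
$n\geq0$. With $z=\sigma e^{-w}$, the entries of (\ref{defW}) become
$$\frac1{2\pi i}\oint e^{(w+i\pi(2l-k-1))u+a/u}\,Q_r(u,a)\,du,\qquad
Q_r=\sum_{n\geq0}z^n(u-n)^{r-1}e^{-a(\psi(u-n)+1/u)}.$$
Here $Q_r$ is holomorphic for $|u|<1$, and $Q_r(\cdot,0)$ is a polynomial of degree
exactly $r-1$. Let $\Delta(u)=\prod_{i<j}(u_j-u_i)$. By Andr\'eief's identity,
$$\cW_k[F](w)=\oint\Psi(u,a)\,\Delta(u)^2\prod_{j=1}^ke^{a/u_j}du_j,$$
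where $\Psi$ is holomorphic and $\Psi(0,0)\neq0$. As $a^{-2}g(u-n)-u^{-3}$ is
holomorphic and bounded uniformly in $n$, the derivative in (\ref{defmean}) is the
same integral with $\Psi$ replaced by $a^2(\Psi\sum_ju_j^{-3}+\tilde\Psi)$, where
$\tilde\Psi$ is holomorphic.

Set $u_j=a/v_j$ and $P_r=\sum_jv_j^r$. Then $aL_k(w)$ tends to the normalized
integral $\langle P_3\rangle$ for the weight
$\varrho=\Delta(v)^2\prod_je^{v_j}v_j^{-2k}$ on a product of circles. The total
integral of $\varrho$ is a nonzero multiple of
$\det(1/(i+j-1)!)_{1\leq i,j\leq k}$, which does not vanish. The identity
$\sum_j\partial_j(v_j^3\varrho)=(P_3+P_1^2)\varrho$ gives
$\langle P_3\rangle=-\langle P_1^2\rangle$. By scaling,
$\langle e^{(\tau-1)P_1}\rangle=\tau^{k^2}$, whence
$\langle P_1^2\rangle=k^2(k^2-1)$.
\end{proof}

\end{document}
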